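# Diffusions with prescribed volume growth, escape time and martingale dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Murugan characterized the volume growth and escape time profiles of diffusions with sub-Gaussian heat kernel estimates. All his examples have martingale dimension one. We strengthen his theorem by prescribing the martingale dimension as well. In particular, we determine all possible triples $(\alpha,\beta,d_m)$ of volume exponent, walk dimension and martingale dimension. Murugan's conjectured description of these triples is correct except when $d_m=2\alpha/\beta\ge3$ and $\beta>2$. In that case no such diffusion exists.

## 1. Introduction

### Setting

An *MMD space* is a proper metric space $(X,d)$ with at least two points, equipped with a Radon measure $m$ of full support and a strongly local regular Dirichlet form $(\mathcal E,\mathcal F)$ on $L^2(m)$. We write $\Gamma(f,g)$ for the energy measures, $\Gamma(f)=\Gamma(f,f)$, and $\mathcal L\le0$ for the generator.

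Throughout, $V$ and $\Psi$ are doubling homeomorphisms of $[0,\infty)$, and $\Psi(R)/\Psi(r)\ge c(R/r)^{\beta_1}$ for some $\beta_1>1$ and all $r\le R$. An MMD space is a *$(V,\Psi)$-space* if $m(B(x,r))\asymp V(r)$ for $r<\operatorname{diam}X$ and its heat kernel is bounded above and below by expressions
$$
\frac{c_1}{m(B(x,\Psi^{-1}(t)))}\exp\Big(-c_2\sup_{r>0}\Big[\frac{c_3\,d(x,y)}{r}-\frac{t}{\Psi(r)}\Big]\Big).
$$
These are the full sub-Gaussian estimates $\mathrm{HKE_f}(\Psi)$ of [M].

We use Hino's description [H1] of the *martingale dimension* $d_m$. One has $d_m\ge n$ if and only if there are $f_1,\dots,f_n\in\mathcal F$ such that the matrix $(d\Gamma(f_i,f_j)/d\sigma)$, where $\sigma=\sum_i\Gamma(f_i)$, is invertible on a set of positive $\sigma$-measure. The $f_i$ can be chosen in any dense subspace of $\mathcal F$.

### Previous results

Extending Barlow's work on graphs [B], Murugan [M, Theorems 2.6 and 2.7] proved that an unbounded $(V,\Psi)$-space exists if and only if
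$$
c\,\frac{R^2}{r^2}\le\frac{\Psi(R)}{\Psi(r)}\le C\,\frac{RV(R)}{rV(r)}\qquad(0<r\le R).\tag{A}
$$
On a bounded space, (A) is necessary for $R<\operatorname{diam}X$. His spaces have $d_m=1$ [M, Proposition 5.17].

For $V=r^\alpha$ and $\Psi=r^\beta$ with $2\le\beta\le\alpha+1$, he conjectured that every integer $1\le d_m\le2\alpha/\beta$ occurs [M, Conjecture 5.18]; see also [EM2]. Hino [H2] proved the bound $d_m\le2\alpha/\beta$ for a class of self-similar spaces. Eriksson-Bique and Murugan [EM1] proved that $d_m$ is always finite. Chen and Murugan [CM] recently proved $d_m\le 2\alpha/\beta$ in general, and they record the realization problem as open.

Examples with $\alpha=\beta>2$ and $d_m=2$ appear in [M19]. For $\beta=2$ one can take products with Euclidean spaces. For $\beta>2$ products do not help, because energy measures are singular [KM1].

### New results

For an integer $n\ge2$ put
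$$
F(r)=\frac{V(r)}{\Psi(r)^{n/2}},\qquad G(r)=\frac{\Psi(r)}{r^2}.
$$
Consider the condition that, for some $c,\varepsilon>0$,
$$
\frac{F(R)}{F(r)}\ge c\Big(\frac{G(R)}{G(r)}\Big)^{\varepsilon(n-2)}\qquad(0<r\le R\le1).\tag{S}
$$

**Theorem A.** *Let $n\ge2$. If (A) and (S) hold, there is an unbounded geodesic $(V,\Psi)$-space with $d_m=n$.*

**Theorem B.** *Suppose that a $(V,\Psi)$-space, bounded or not, has $d_m\ge n\ge2$. Then (S) holds in each of the following cases:*

1. *$n=2$;*
2. *$\Psi(r)\asymp r^2$ on $(0,1]$;*
3. *$\Psi(R)/\Psi(r)\ge c(R/r)^{2+\gamma}$ for some $\gamma>0$ and all $0<r\le R\le1$.*

In these three cases, (A) and (S) together are therefore necessary and sufficient. We do not claim that (S) is necessary when $n\ge3$ and $\Psi$ satisfies neither 2 nor 3. For power functions the answer is complete.

**Corollary C.** *Let $\alpha>0$, $\beta>1$, and let $n\geq1$ be an integer. An $(r^\alpha,r^\beta)$-space with $d_m=n$ exists if and only if $2\le\beta\le\alpha+1$ and*
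$$
n\le\frac{2\alpha}{\beta}\ \text{ when $n\le2$ or $\beta=2$},\qquad\qquad n<\frac{2\alpha}{\beta}\ \text{ when $n\ge3$ and $\beta>2$}.
$$

*Proof.* The necessity of $2\le\beta\le\alpha+1$ and the case $n=1$ are in [M]. For $n\ge2$, condition (S) says that $\alpha-n\beta/2\ge\varepsilon(n-2)(\beta-2)$ for some $\varepsilon>0$. Apply Theorems A and B. ∎

For example, the conjectured triple $(6,4,3)$ does not occur, while $(\alpha,4,3)$ occurs for every $\alpha>6$.

## 2. Quoted results

We use two inequalities. Each is required, with fixed constants $A,C$, for all balls $B=B(x,r)$ and all quasi-continuous $f\in\mathcal F$. The first is
$$
\inf_{a\in\mathbb R}\int_B|f-a|^2dm\le C\Psi(r)\,\Gamma(f)(AB).\tag{PI}
$$
The second asks for a function $\varphi\in\mathcal F$ depending only on $B$, with $0\le\varphi\le1$, equal to $1$ near $\overline B$ and supported in $AB$, such that
$$
\int f^2d\Gamma(\varphi)\le C\,\Gamma(f)(AB)+\frac{C}{\Psi(r)}\int_{AB}f^2dm.\tag{CS}
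$$

**(K1)** An unbounded geodesic MMD space with $m(B(x,r))\asymp V(r)$ is a $(V,\Psi)$-space if and only if (PI) and (CS) hold. See [GHL, Theorem 1.2] and [M24, Lemma 6.2], as used in [M, §§5.2–5.3].

**(K2)** Under (A) there is an infinite connected graph of bounded degree with the following property. Its cable system $K$, with unit edges, length measure and energy $\int|g'|^2$, is a $(V_0,\Psi_0)$-space, where $V_0\asymp V$ and $\Psi_0\asymp\Psi$ on $[1,\infty)$. See [M, Theorem 5.4 and §5.4].

**(K3)** Every $(V,\Psi)$-space has the following standard properties; see [GHL], [KM2, Proposition 2.18] and [M20, Theorem 2.11].

- It satisfies (PI) and is conservative. Its resolvent maps bounded functions to continuous functions.
- For every integer $k\ge1$, any $x,y$ are joined by a chain of $k$ steps, each of length at most $Cd(x,y)/k$.
- On balls of radius $r\le c\operatorname{diam}X$, mean exit times are at most $C\Psi(r)$, and harmonic functions satisfy the $L^2$ mean value inequality.

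Let $h\in D(\mathcal L)$ be bounded and continuous with $\mathcal Lh$ bounded. Splitting $h$ on $B(x,2r)$ into a harmonic function and a Green potential gives, for every constant $a$ and such $r$,
$$
\sup_{B(x,r)}|h-a|^2\le\frac{C}{V(r)}\int_{B(x,2r)}|h-a|^2dm+C\Psi(r)^2\|\mathcal Lh\|_\infty^2.\tag{2.1}
$$

**(K4)** In a $(V,\Psi)$-space with $\Psi(r)\asymp r^2$ on $(0,1]$, all energy measures are absolutely continuous with respect to $m$ [KM1].

**(K5)** (Serre [S, Theorem 2.3].) If $n\ge2$ and $M$ is a smooth, compactly supported field of positive semidefinite symmetric $n\times n$ matrices on $\mathbb R^n$, then
$$
\int(\det M)^{1/(n-1)}\le C_n\|\operatorname{Div}M\|_{L^1}^{n/(n-1)}.
$$

## 3. Proof of Theorem A

We first deform the metric and the speed measure of $n$-dimensional Brownian motion, so that the metric is geodesic and the escape time profile is $\Psi$. Self-similar deformations of the square of this kind were studied by Kigami [Ki]. The resulting volume growth varies from point to point. We correct it by a position-dependent version of the gluing of Laakso [L] used in [B, M].

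Replacing $G(r)$ by $\sup_{s\le r}G(s)$ and normalizing changes the profiles only by bounded factors. So we assume that $G$ is nondecreasing and $V(1)=\Psi(1)=1$. Fix an integer $b$ and a constant $C_0$ with $\Psi(R)/\Psi(r)\le C_0(R/r)^b$ for $r\le R$. Fix an odd integer
$$
L\ge\max\{2C_0,\ 4n,\ 4nb/\varepsilon\}.
$$
Implicit constants may depend on these data and on $K$.

### 3.1. Radii and masses of cubes

Let $Y=K\times[0,1]^{n-1}$, with $K$ from (K2). It is a union of unit cubes, with piecewise Euclidean metric and Lebesgue measure $dy$.

Divide each unit cube repeatedly into $L^n$ closed subcubes. A cube $Q$ of level $i\ge0$ has side $\ell_Q=L^{-i}$, and $\partial Q$ is the union of its $2n$ faces. Intersecting cubes of the same level are *neighbours*. Let $Q^*$ be the union of $Q$ and its neighbours, and let $Q^{**}$ be the union of the cubes of that level meeting $Q^*$.

A child of $Q$ is *outer* if it meets $\partial Q$, and *inner* otherwise. The proportion $p$ of outer children is at most $2n/L$. Thus $p\le1/2$ and $pb\le\varepsilon/2$.

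Set $\rho_Q=1$ at level $0$. If $\rho_Q=\rho$, give the outer children the value $\rho/L$, and give the inner children the value $\rho'$ determined by
$$
p\,\Psi(\rho/L)+(1-p)\Psi(\rho')=L^{-2}\Psi(\rho).\tag{3.1}
$$
With $g=G(\rho/L)/G(\rho)\le1$, this reads
$$
L^2\Psi(\rho')/\Psi(\rho)=1+\tfrac{p}{1-p}(1-g)\in\big[1,\min\{2,g^{-2p}\}\big].
$$
Hence every child $Q'$ of $Q$ satisfies
$$
\frac{L^2\Psi(\rho_{Q'})}{\Psi(\rho_Q)}\le\min\Big\{2,\Big(\frac{G(\rho_Q)}{G(\rho_Q/L)}\Big)^{2p}\Big\},\qquad L^{-1}\le\frac{\rho_{Q'}}{\rho_Q}\le L^{-1/b}.\tag{3.2}
$$
The last bound uses $C_0(\rho_Q/\rho_{Q'})^b\ge L^2/2$ and $L\ge2C_0$.

The values of $\rho$ on neighbours differ by a factor of at most $L$. Indeed, their first distinct ancestors are siblings or unit cubes, and all later steps are outer.

By (3.1), the numbers
$$
\mu(Q)=\ell_Q^{\,n-2}\Psi(\rho_Q)
$$
are additive over children. The outer children carry at most half the mass. So a random descending sequence of cubes, chosen according to these masses, almost surely takes infinitely many inner steps, and its limit lies on no face. This defines a Radon measure $\mu$ on $Y$ with the stated masses, for which all faces are null.

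**Lemma 1.** *There are integers $k_Q\ge0$, zero at level $0$ and nondecreasing from parent to child, such that*
$$
2^{-k_Q}\mu(Q)\asymp V(\rho_Q).\tag{3.3}
$$
*Either all $k_Q$ vanish, or $k_Q\to\infty$ uniformly as the level tends to infinity.*

*Proof.* Put
$$
w_Q=V(\rho_Q)/\mu(Q)=F(\rho_Q)\big(\Psi(\rho_Q)/\ell_Q^2\big)^{(n-2)/2}.
$$
Let $Q=Q_0\supset\dots\supset Q_j=P$ be successive descendants. By (3.2), the intervals $(\rho_{Q_i}/L,\rho_{Q_i}]$ lie in $(\rho_P/L,\rho_Q]$ and cover each point at most $b$ times. Multiply the first inequalities in (3.2), using that $G$ is nondecreasing and doubling. Then apply (S) and $pb\le\varepsilon/2$. This gives
$$
\frac{w_P}{w_Q}\lesssim\frac{F(\rho_P)}{F(\rho_Q)}\Big(\frac{G(\rho_Q)}{G(\rho_P)}\Big)^{pb(n-2)}\lesssim\Big(\frac{F(\rho_P)}{F(\rho_Q)}\Big)^{1/2}\lesssim1.
$$

If $F(r)\to0$ as $r\to0$, then $w_P\to0$ uniformly with the level. In this case let $k_Q$ be the maximum of $\lfloor\log_2(1/w_{Q'})\rfloor$ over $Q'=Q$ and the ancestors $Q'$ of $Q$.

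Otherwise (S) gives $F\asymp1$ and $G^{n-2}\asymp1$ on $(0,1]$. Since $\rho_Q\ge\ell_Q$, we get $w_Q\asymp1$, and we take $k_Q=0$. ∎

By (3.3), $|k_Q-k_{Q'}|\le C$ when $Q'$ is a neighbour or a child of $Q$.

### 3.2. The metric measure space

Let $U=\{\pm1\}^{\{1,2,\dots\}}$, with its uniform probability measure $du$. If all $k_Q$ vanish, let $U$ be a single point instead. In that case everything said below about coordinates $j$ is vacuous.

Let $H_P$ be the boundary of the central child of $P$. It lies in the open cube $P$, and it is a union of faces of cubes of any higher level. So the sets $H_P$ are pairwise disjoint. If $P$ has parent $\hat P$, let $I_P=(k_{\hat P},k_P]\cap\mathbb Z$. Define
$$
W_j=\bigcup\{H_P:\ j\in I_P\},\qquad J_Q=\{j:\ W_j\cap Q^*\ne\emptyset\}.
$$
By Lemma 1, each $W_j$ involves finitely many levels and is closed. Also,
$$
\text{if $j>k_Q$, then $Q$ is tiled by finitely many cubes $P$ with $j\in I_P$.}\tag{3.4}
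$$

Let $\lambda_i(y)$ be the minimum of $\rho_Q/\ell_Q$ over the level-$i$ cubes containing $y$. These functions increase to a Borel function $\lambda:Y\to[1,\infty]$. Neighbours have comparable $\rho$, and outer steps preserve $\rho_Q/\ell_Q$. Therefore
$$
\lambda\gtrsim\rho_Q/\ell_Q\ \text{ on }Q^*,\qquad\lambda\le\rho_Q/\ell_Q\ \text{ on }\partial Q.\tag{3.5}
$$
The *$\lambda$-length* of a rectifiable curve is $\int\lambda\,ds$.

**Lemma 2.** *(a) Any two points of $Q$ are joined by a curve in $Q$ of $\lambda$-length $\lesssim\rho_Q$ that meets every $W_j$ with $j>k_Q$.*

*(b) $J_Q$ contains all $j>k_Q$ and at most $C$ other indices.*

*Proof.* (a) Let $\Sigma_P$ be the union of the boundaries of the children of $P$. Since $n\ge2$, (3.5) shows that any two points of $\Sigma_P$ are joined in $\Sigma_P$ with $\lambda$-length $\lesssim\rho_P$.

Given $y\in Q$, take successive descendants $Q=Q_0\supset Q_1\supset\cdots$ containing $y$. Travel inside $\Sigma_{Q_i}$ from a corner of $Q_i$, through $H_{Q_i}$, to a corner of $Q_{i+1}$. The concatenation joins a fixed corner of $Q$ to $y$ and meets all $W_j$ with $j>k_Q$. Its $\lambda$-length is $\lesssim\sum_i\rho_{Q_i}\lesssim\rho_Q$.

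(b) The first assertion follows from (3.4). Suppose $H_P$ meets $Q^*$ and $j\in I_P$.

If $\ell_P\le\ell_Q$, then $P\subset Q^*$, so $j>k_Q-C$.

If $\ell_P>\ell_Q$, then $H_P$ contains a face of one of the cubes forming $Q^{**}$. By disjointness there are boundedly many such $P$, and each $I_P$ has bounded size. ∎

Define $d((y,u),(y',u'))$ as the infimum of the $\lambda$-lengths of curves from $y$ to $y'$ that meet $W_j$ whenever $u_j\ne u_j'$. By Lemma 2(a) and concatenation, this is a finite pseudometric on $Y\times U$. It vanishes exactly when $y=y'$ and $y\in W_j$ for all $j$ with $u_j\ne u_j'$. Let $\pi:Y\times U\to X$ be the metric quotient, and put $m=\pi_*(\mu\times du)$.

Let $N_Q\subset Q^*$ be the closed $\ell_Q/2$-neighbourhood of $Q$ in $Y$, and let
$$
U_{Q,u}=\{v\in U:\ v_j=u_j\text{ for all }j\notin J_Q\}.
$$
By Lemma 2(b), this set has measure $\asymp2^{-k_Q}$. For $x=\pi(y,u)$ with $y\in Q$, we have
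$$
\pi^{-1}B(x,c_*\rho_Q)\subset N_Q\times U_{Q,u},\qquad\pi(Q^{**}\times U_{Q,u})\subset B(x,C\rho_Q),\tag{3.6}
$$
with a constant $c_*>0$. The first inclusion holds because, by (3.5), a curve from $y$ that leaves $N_Q$ has $\lambda$-length $\gtrsim\rho_Q$. The second follows by applying Lemma 2(a) a bounded number of times, in view of Lemma 2(b).

Let $\tau:X\to K$ be the projection. We have $\lambda\ge1$, with equality on $K\times\{0\}$. So Lemma 2(a) for unit cubes gives
$$
d_K(\tau x,\tau x')\le d(x,x')\le d_K(\tau x,\tau x')+C.\tag{3.7}
$$

By (3.6), $\pi$ is continuous. By (3.7), both the map $\pi$ and the space $X$ are proper. A curve in the definition of $d$ lifts to $X$: switch each differing coordinate $u_j$ at the first visit to $W_j$. The length of the lift is at most the $\lambda$-length of the curve. Thus $X$ is a proper length space, hence geodesic.

If $r\le c_*/2$, there is a cube $Q\ni y$ with
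$$
2r\le c_*\rho_Q\le2Lr.\tag{3.8}
$$
Then (3.3) and (3.6) give $m(B(x,r))\asymp V(r)$. For large $r$, the same estimate follows from (3.7) and (K2), since $m(\tau^{-1}e)=1$ for every edge $e$. Intermediate radii follow by monotonicity.

### 3.3. The Dirichlet form

For a Lipschitz function $g$ on $Y$, let $g_Q$ be its *Lebesgue* mean on $Q$.

**Lemma 3.** *For every cube $Q$,*
$$
\int_{Q^*}|g-g_Q|^2d\mu\lesssim\Psi(\rho_Q)\int_{Q^{**}}|\nabla g|^2dy,\tag{3.9}
$$
$$
\ell_Q^{-2}\int_Qg^2dy\lesssim\int_Q|\nabla g|^2dy+\frac1{\Psi(\rho_Q)}\int_Qg^2d\mu.\tag{3.10}
$$
*If $g=0$ on $W_j$ for some $j\in J_Q$, then (3.9) also holds with $g_Q$ replaced by $0$.*

*Proof.* Write $D_P=\ell_P^{2-n}\int_P|\nabla g|^2dy$. By the Euclidean Poincaré inequality, $|g_{P'}-g_P|^2\lesssim D_P$ for each child $P'$ of $P$. Let $g_i$ equal $g_P$ on each descendant $P$ of $Q$ of generation $i$. By (3.2),
$$
\int_Q|g_{i+1}-g_i|^2d\mu\lesssim\sum_P\Psi(\rho_P)\int_P|\nabla g|^2dy\le(2/L^2)^i\,\Psi(\rho_Q)\int_Q|\nabla g|^2dy.
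$$
Since $g_i\to g$ uniformly off the faces, summing the norms gives
$$
\int_Q|g-g_Q|^2d\mu\lesssim\mu(Q)D_Q.\tag{3.11}
$$
In particular, $g_Q^2\lesssim D_Q+\mu(Q)^{-1}\int_Qg^2d\mu$. With the Euclidean Poincaré inequality, this proves (3.10).

By the trace inequality, the mean of $g$ on a face of $P$ differs from $g_P$ by $\lesssim D_P^{1/2}$. The boundedly many cubes forming $Q^{**}$ are connected through common faces. So each such cube $Q'$ satisfies
$$
|g_{Q'}-g_Q|^2\lesssim\ell_Q^{2-n}\int_{Q^{**}}|\nabla g|^2dy.
$$
With (3.11), this proves (3.9).

For the last assertion, it now suffices to find one such $Q'$ with $g_{Q'}^2\lesssim D_{Q'}$. Choose $P$ with $j\in I_P$ and $H_P\cap Q^*\neq\emptyset$.

If $\ell_P>\ell_Q$, then $g$ vanishes on a face of some $Q'$, and the trace inequality applies.

Otherwise $P\subset Q'$ for some $Q'\subset Q^*$. Then $Q'$ is tiled by cubes $P'$ with $j\in I_{P'}$, either because $P=Q'$ or by (3.4). Since $g=0$ on $H_{P'}$, we have $\int_{P'}g^2dy\lesssim\ell_{P'}^2\int_{P'}|\nabla g|^2dy$. Summing over $P'$ gives $g_{Q'}^2\lesssim D_{Q'}$. ∎

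Let $\mathcal C$ consist of the functions $f(y,u)$ that depend on finitely many $u_j$, are Lipschitz and compactly supported in $y$, and do not depend on $u_j$ when $y\in W_j$. They descend to $X$ and form a subalgebra of $C_c(X)$, stable under composition with Lipschitz functions fixing $0$.

The functions $g(y)$, together with the functions $g(y)u_j$ where $g|_{W_j}=0$, separate points. By Stone–Weierstrass, $\mathcal C$ is dense in $C_c(X)$ and in $L^2(m)$. Put
$$
\mathcal E(f,f)=\int_{Y\times U}|\nabla_yf|^2\,dy\,du\qquad(f\in\mathcal C).
$$

This form is closable in $L^2(m)$. Indeed, summing (3.10) over the cubes of level $i$ gives
$$
\int f^2dy\,du\le CL^{-2i}\mathcal E(f,f)+C_i\|f\|_{L^2(m)}^2.
$$
So an $\mathcal E$-Cauchy sequence that tends to $0$ in $L^2(m)$ also tends to $0$ in $L^2(dy\,du)$. Its gradients then have limit $0$.

The closure $(\mathcal E,\mathcal F)$ is a regular, strongly local Dirichlet form [FOT, §3.1]. The gradient extends to $\mathcal F$, and
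$$
\Gamma(f,g)=\pi_*(\nabla f\cdot\nabla g\;dy\,du).
$$
The map $\pi$ is injective off $\bigcup_jW_j\times U$, which is $dy\,du$-null. Hence every matrix of energy densities with respect to $\pi_*(dy\,du)$ is a Gram matrix of vectors in $\mathbb R^n$. Cut-off coordinate functions inside a unit cube give rank $n$. Therefore $d_m=n$.

### 3.4. The heat kernel estimates

By (K1), it remains to prove (PI) and (CS). By density and Fatou's lemma we may take $f\in\mathcal C$. Let $x=\pi(y,u)$.

**Radii $r\le c_*/2$.** Choose $Q$ as in (3.8). On $Y\times U_{Q,u}$ we have a finite expansion
$$
f(\cdot,v)=\sum_{S\subset J_Q}g_S\prod_{j\in S}v_j,\qquad g_S=0\text{ on }W_j\text{ for }j\in S.
$$
The products $\prod_{j\in S}v_j$ are orthogonal on $U_{Q,u}$. Applying Lemma 3 to each $g_S$ gives
$$
\int_{Q^*\times U_{Q,u}}|f-(g_\emptyset)_Q|^2\,d\mu\,du\lesssim\Psi(\rho_Q)\int_{Q^{**}\times U_{Q,u}}|\nabla f|^2dy\,du.\tag{3.12}
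$$
By (3.6), this proves (PI).

Take a $4/\ell_Q$-Lipschitz function $\zeta:Y\to[0,1]$, equal to $1$ on $N_Q$ and supported in $Q^*$. Put $\varphi(y',v)=\zeta(y')1_{U_{Q,u}}(v)$. This function depends only on coordinates $j\notin J_Q$, and it vanishes over the corresponding $W_j$. So $\varphi\in\mathcal C$. By (3.6), it equals $1$ on $B(x,2r)$ and is supported in $B(x,Cr)$. Moreover,
$$
\int f^2d\Gamma(\varphi)\lesssim\ell_Q^{-2}\int_{Q^*\times U_{Q,u}}f^2dy\,du.
$$
Now (3.10) and (3.6) give (CS).

**Radii $r>c_*/2$.** Here $\Psi_0(r)\asymp\Psi(r)\gtrsim1$. Write points of $Y$ as $(t,z)$, and let $\bar f(t)=\int f(t,z,u)\,dz\,du$.

Inequality (3.12) holds for every cube. For a unit cube $Q=e\times[0,1]^{n-1}$ we have $U_{Q,u}=U$ and $(g_\emptyset)_Q=\int_e\bar f$. So for every constant $a$,
$$
\int_{\tau^{-1}e}|f-a|^2dm\lesssim\int_{Q^{**}\times U}|\nabla f|^2dy\,du+\int_e|\bar f-a|^2dt.
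$$
Sum over the edges meeting $B_K(\tau x,r)$, and apply (PI) on $K$ to $\bar f$. Since $|\bar f'|^2\le\int|\nabla f|^2dz\,du$, (3.7) gives (PI) on $X$.

Let $\zeta\in W^{1,2}(K)$ be the cutoff function given by (CS) on $K$ for $B_K(\tau x,r)$. By Lipschitz approximation, $\varphi=\zeta\circ\tau$ lies in $\mathcal F$. Apply (CS) on $K$ to $f(\cdot,z,u)$ and integrate in $z$ and $u$. Then use (3.10) on unit cubes to replace $\int f^2dy\,du$ by $\int f^2dm$ plus an energy term. With (3.7), this gives (CS) on $X$.

Theorem A follows. ∎

## 4. Proof of Theorem B

As in Hino [H2] and Chen–Murugan [CM], we blow up $n$ functions to get an almost harmonic map $h$ into $\mathbb R^n$ whose energy matrix is almost scalar.

The main new step concerns case 3. If $F$ does not decay, a comparison with Newtonian potentials forces $h$ to oscillate substantially on *every* small ball. A chaining argument, in the spirit of [KM1], then gives a contradiction.

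For small $R>0$, the *rescaled space* has metric $d/R$, measure $m/V(R)$ and form $\Psi(R)V(R)^{-1}\mathcal E$. Its generator is $\Psi(R)\mathcal L$, and its profiles are $V(R\,\cdot)/V(R)$ and $\Psi(R\,\cdot)/\Psi(R)$. The constants in the heat kernel bounds and in (K3) do not depend on $R$.

### 4.1. Almost harmonic coordinates

**Lemma 4.** *There are constants $C,q$ with the following property. For all small $R$, the rescaled space carries a point $o$, a bounded continuous map $h\in D(\mathcal L)^n$, and a Radon measure $\nu$ with $\Gamma(h_i)\ll\nu$. Writing $B_t=B(o,t)$ and $\kappa=\sum_{i,j}|\Gamma(h_i,h_j)-\delta_{ij}\nu|$, we have*
$$
\nu(B_1)=1,\qquad(\nu+\kappa)(B_t)\le Ct^q\quad(t\ge1).
$$
*As $R\to0$, we have $\|\mathcal Lh\|_\infty\to0$ and $\kappa(B_t)\to0$ for each fixed $t$. In case 2 we can take $\nu=m/m(B_1)$.*

*Proof.* Work in the original space. The subspace $(1-\mathcal L)^{-1}(L^2\cap L^\infty)$ is dense in $\mathcal F$. Its elements are bounded and continuous, with bounded image under $\mathcal L$.

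Choose $f=(f_1,\dots,f_n)$ from this subspace as in the description of $d_m$. Put $\sigma=\sum\Gamma(f_i)$ and $Z=(d\Gamma(f_i,f_j)/d\sigma)$. Then $Z$ is bounded, and $Z\ge cI$ on a bounded set $E_0$ with $\sigma(E_0)>0$.

By doubling, there is $q$ such that every ball of radius $ts$, with $t\ge1$, is covered by $Ct^{q-1}$ balls of radius $s/2$. On each of these, the $\sigma$-integral of $x\mapsto1/\sigma(B(x,s))$ is at most $1$. Fubini's theorem therefore gives, for every finite measure $\theta$,
$$
\int\frac{\theta(B(x,ts))}{\sigma(B(x,s))}\,d\sigma(x)\le Ct^{q-1}\theta(X).\tag{4.1}
$$
Define
$$
a_R(x)=\frac{m(B(x,R))+\sum_{k\ge0}2^{-kq}\sigma(B(x,2^kR))}{\sigma(B(x,R))},
$$
$$
b_R(x)=\sum_{k\ge0}\frac{2^{-k}}{\sigma(B(x,2^kR))}\int_{B(x,2^kR)}|Z-Z(x)|\,d\sigma.
$$
Apply (4.1) to $\sigma$, and to $m$ restricted to a bounded neighbourhood of $E_0$. This gives $\int_{E_0}a_R\,d\sigma\le C$.

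Each summand of $b_R$ tends to $0$ in $L^1(\sigma)$ as $R\to0$. To see this, approximate $Z$ in $L^1(\sigma)$ by functions in $C_c(X)$ and use (4.1) with $t=1$. Since $Z$ is bounded, $b_R\to0$ in $L^1(\sigma)$.

By Chebyshev's inequality there are points $o=o_R\in E_0$ with $a_R(o)\le C$ and $b_R(o)\to0$. Put
$$
\nu=\frac{\sigma}{\sigma(B(o,R))},\qquad h=\Big(\frac{V(R)}{\Psi(R)\,\sigma(B(o,R))}\Big)^{1/2}Z(o)^{-1/2}f.
$$
In the rescaled space, the energy matrix of $h$ is $Z(o)^{-1/2}ZZ(o)^{-1/2}\nu$. So $\kappa\le C|Z-Z(o)|\nu$, and the bounds on $a_R$ and $b_R$ give the claims about $\nu$ and $\kappa$. Since $V(R)\le C\sigma(B(o,R))$, the rescaled generator applied to $h$ is $O(\Psi(R)^{1/2})$.

In case 2, (K4) lets us use the same formulas with $\sigma=m$. Take for $o$ a fixed Lebesgue point of $Z\in L^1(m)$ at which $Z$ is invertible. The averages of $|Z-Z(o)|$ over $B(o,s)$ are bounded in $s$ and tend to $0$ with $s$. With volume doubling, this gives all the claims. ∎

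From now on we work in the rescaled space, with $R$ small, and keep the same letters. Thus $V(1)=\Psi(1)=F(1)=1$. All constants are independent of $R$.

Put $\theta=m+\sum_i\Gamma(h_i)$ and $\omega(x,r)=\sup_{B(x,r)}|h-h(x)|$. By (2.1) and (PI), after enlarging $A$,
$$
\omega(x,r)^2\le C\,\frac{\Psi(r)}{V(r)}\,\theta(B(x,Ar))\qquad(0<r\le2).\tag{4.2}
$$
Since $\theta(B_{2A+1})\le C$, the weak-type maximal inequality gives a Borel set $E\subset B_1$ such that
$$
m(E)\ge\tfrac12m(B_1),\qquad\omega(x,r)\le C\Psi(r)^{1/2}\quad(x\in E,\ 0<r\le2).\tag{4.3}
$$

For a Borel set $S\subset B_2$, let $\phi_S=(1-\mathcal L)^{-1}1_S$. This function is continuous, with $\mathcal E(\phi_S,\phi_S)\le m(S)$ and $\int\phi_S\,dm=m(S)$. Moreover,
$$
\phi_S\ge c_t\,m(S)\ \text{ on }B_t,\qquad\phi_S\le C(1+d(o,\cdot))^{-q-1}.\tag{4.4}
$$
Both bounds follow by integrating the heat kernel against $e^{-s}ds$. The first uses the lower estimate. The second uses $\int_{B(z,r)^c}p_s(z,\cdot)\,dm\le C_k(s/\Psi(r))^k$, which the upper estimate gives for every $k$.

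By (4.4) and Lemma 4,
$$
\sup_{S\subset B_2}\int\phi_S\,d\kappa\to0\qquad(R\to0).\tag{4.5}
$$

### 4.2. The image of $h$; cases 1 and 2

The next lemma combines integration by parts for image measures, as in [H2, EM1], with Serre's inequality.

**Lemma 5.** *For small $R$ and every Borel set $T\subset\mathbb R^n$,*
$$
\nu(B_1\cap h^{-1}T)\le C|T|^{1/n}+\tfrac14.
$$

*Proof.* By (4.4), for a suitable constant $C'$, the function $\phi=(C'\phi_{B_1}-1)^+$ is at least $1$ on $B_1$ and is supported in some $B_C$. Its supremum and its energy are bounded.

The matrix measure $M_{ij}=h_*(\phi\,\Gamma(h_i,h_j))$ is positive semidefinite and compactly supported. For $\xi\in C_c^\infty(\mathbb R^n)$, the chain and Leibniz rules give
$$
\sum_j\int\partial_j\xi\,dM_{ij}=-\int\phi\,\xi(h)\,\mathcal Lh_i\,dm-\int\xi(h)\,d\Gamma(h_i,\phi).
$$
By Cauchy–Schwarz, the right side is at most $C\|\xi\|_\infty$ in absolute value. So $\operatorname{Div}M$ has total mass at most $C$.

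Let $D\subset B_1$ be the set where $(d\Gamma(h_i,h_j)/d\nu)\ge\frac12I$. Then $\nu(B_1\setminus D)\le2\kappa(B_1)\le\frac14$, and $M\ge\frac12h_*(\nu|_D)\,I$.

Apply (K5) to mollifications of $M$. It follows that the mollifications of $h_*(\nu|_D)$ have norm at most $C$ in $L^{n/(n-1)}$. Hence this measure has a density with the same bound. Hölder's inequality finishes the proof. ∎

**Case 1.** Let $r\le1$, and let $\{x_i\}$ be a maximal $r$-separated subset of $B_1$. The discs with centres $h(x_i)$ and radii $\omega(x_i,r)$ cover $h(B_1)$. By Lemma 5, (4.2) and bounded overlap,
$$
c\le\sum_i\omega(x_i,r)^2\le C\,\Psi(r)/V(r).
$$
Thus $F(r)\le C$.

**Case 2.** Here $\nu(E)\ge\frac12$. For $r\le1$, cover $E$ by $C/V(r)$ balls of radius $r$ centred in $E$. Lemma 5 and (4.3) give $c\le\Psi(r)^{n/2}/V(r)$. Again $F(r)\le C$.

In the original units, both conclusions say that $F(rR)\le CF(R)$ for all $r\le1$ and all small $R$. By doubling, this extends to all $R\le1$. This is (S), because $n=2$ in case 1 and $G\asymp1$ in case 2.

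### 4.3. Case 3

By case 1 we may assume $n\ge3$. Fix an integer $N$. Suppose that, in the rescaled space,
$$
F(2^{-k})\ge\tfrac12\qquad(0\le k\le N).\tag{4.6}
$$
We show that if $R$ is small enough in terms of $N$, then (4.6) forces $N\le N_0$, where $N_0$ is independent of $N$ and $R$. All constants below are also independent of $N$.

**Step 1.** *There is $c_0>0$ such that, for each $x\in B_1$, the set $S_x=B_2\cap\{|h-h(x)|\ge c_0\}$ has measure at least $c_0$.*

Lemma 5 gives $\sup_{B_1}|h-h(x)|\ge c$. Since $\|\mathcal Lh\|_\infty\to0$, (2.1) gives $\int_{B_2}|h-h(x)|^2dm\ge c'$. By (4.2), $|h-h(x)|\le C$ on $B_2$. These two bounds imply the claim.

**Step 2.** *There is $c_1>0$ such that, for $R$ small in terms of $N$,*
$$
\omega(x,r)>c_1\Psi(r)^{1/2}\qquad(x\in B_1,\ r=2^{-k},\ 0\le k\le N).\tag{4.7}
$$

Suppose instead that $\omega(x,r)\le\delta:=c_1\Psi(r)^{1/2}$.

Mollifying $\min\{1,(2/|z|)^{n-2}\}$ gives a smooth superharmonic function $\Phi_0:\mathbb R^n\to(0,1]$ with bounded first and second derivatives. It equals $1$ for $|z|\le1$ and is at most $C|z|^{2-n}$. Put
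$$
\Phi(z)=\Phi_0\Big(\frac{z-h(x)}{\delta}\Big),\qquad\Theta=\Phi-\tfrac12\Phi^2,\qquad v=\Phi\circ h.
$$
Then $v=1$ on $B(x,r)$ and $\frac12\Phi\le\Theta\le\Phi$. Also,
$$
\Delta\Theta=(1-\Phi)\Delta\Phi-|\nabla\Phi|^2\le-|\nabla\Phi|^2.
$$

Let $S=S_x$ and $\phi=\phi_S$. Compute $\mathcal E(\Theta(h)-\Theta(0),\phi)$ once by the chain and Leibniz rules, and once from $-\mathcal L\phi=1_S-\phi$. Since $\int(1_S-\phi)\,dm=0$, we get
$$
-\sum_{i,j}\int\phi\,\partial_{ij}\Theta(h)\,d\Gamma(h_i,h_j)-\int\phi\,\nabla\Theta(h)\cdot\mathcal Lh\,dm=\int\Theta(h)(1_S-\phi)\,dm.
$$
Replace $\Gamma(h_i,h_j)$ by $\delta_{ij}\nu$, with an error controlled by $\kappa$. Also use $\Gamma(v)\le|\nabla\Phi(h)|^2\nu+C\delta^{-2}\kappa$. This gives
$$
\int\phi\,d\Gamma(v)+\frac12\int\phi\,v\,dm\le\int_Sv\,dm+C\delta^{-2}\int\phi\,d\kappa+C\delta^{-1}\|\mathcal Lh\|_\infty.
$$
On $S$ we have $v\le C\delta^{n-2}$. By doubling, $\delta$ is bounded below in terms of $c_1$ and $N$. So by (4.5) and Lemma 4, the last two terms are at most $\delta^{n-2}$ once $R$ is small in terms of $c_1$ and $N$. By (4.4) and Step 1,
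$$
\Gamma(v)(B_{A+1})+\int_{B_2}v\,dm\le C\delta^{n-2},\tag{4.8}
$$
with $C$ independent of $c_1$.

Compare the means of $v$ on the balls $B(x,2^{-j})$, $0\le j\le k$, using (PI) and (4.8). The mean on the smallest ball is $1$, so
$$
1\le C\delta^{n-2}+C\delta^{(n-2)/2}\sum_{j=0}^k\Big(\frac{\Psi(2^{-j})}{V(2^{-j})}\Big)^{1/2}.
$$
By (4.6), the $j$-th summand is at most $\sqrt2\,\Psi(2^{-j})^{-(n-2)/4}$. Since $n\ge3$, comparison with a geometric series bounds the sum by $C\Psi(r)^{-(n-2)/4}$. Hence
$$
1\le Cc_1^{n-2}+Cc_1^{(n-2)/2}.
$$
This is false for small $c_1$, which proves (4.7).

**Step 3.** *There are $C_1$ and $\eta\in(0,1)$ such that, for $x\in E$ and $r=2^{-k}$ with $0\le k\le N$, some $y\in B(x,C_1r)$ has $d(y,E)\ge\eta r$.*

By (K3), each $z\in B(x,r)$ is joined to $x$ by a chain in $B(x,C_1r)$ with at most $C/\eta$ steps of length at most $\eta r$. Here $C_1$ does not depend on $\eta$.

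If no $y$ as claimed exists, then any two consecutive points of the chain lie in a ball $B(x',2\eta r)$ with $x'\in E$. By (4.3) and the hypothesis on $\Psi$,
$$
\omega(x,r)\le C\eta^{-1}\Psi(\eta r)^{1/2}\le C\eta^{\gamma/2}\Psi(r)^{1/2}.
$$
For small $\eta$ this contradicts (4.7).

**Step 4: counting scales.** Let
$$
T_r=\{y:\ \eta r/2\le d(y,E)\le(C_1+1)r\}.
$$
For $x$ and $r$ as in Step 3, the set $T_r\cap B(x,(C_1+1)r)$ contains a ball of radius $\eta r/2$. So it has measure at least $cV(r)$. Integrating over $x\in E$ and using Fubini's theorem gives $m(T_r)\ge c\,m(E)\ge c'$.

The sets $T_{2^{-k}}$ lie in $B_{C_1+2}$, and their overlap is bounded in terms of $C_1$ and $\eta$. Summing over $0\le k\le N$ gives $N\le N_0$.

**Conclusion.** Fix $N>N_0$ and return to the original units. For every sufficiently small $R$, (4.6) fails. So there is $1\le k\le N$ with
$$
F(2^{-k}R)<\tfrac12F(R).
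$$
Iterating, and using the doubling of $V$ and $\Psi$, we obtain
$$
F(R)/F(r)\ge c\,(R/r)^{1/N}\qquad(0<r\le R\le1).
$$
Since $G(R)/G(r)$ is at most a constant times a fixed power of $R/r$, condition (S) follows. ∎
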